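\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\HH{{\mathcal H}}
\def\MM{{\mathcal M}}
\def\DD{{\mathcal D}}
\def\e{{\varepsilon}}
\def\one{{\mathbf 1}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}

\title[Heat-flow rigidity for Strichartz maximisers]{Heat-flow rigidity for maximisers of the conformal Strichartz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B10, 35L05, 35K99}

\begin{abstract}
We prove that a centred maximiser $u$ of the conformal Strichartz inequality for half-waves on $\R^{1+d}$ is the one predicted by Foschi, provided that on the Penrose cylinder the second moment of $|u|^p$ in every spatial direction is below an absolute constant. No symmetry, frequency restriction or energy bound is assumed. In high dimensions this reduces Foschi's conjecture to a non-concentration estimate, which we leave open. As a corollary, every maximiser whose modulus has a sufficiently large group of rotational symmetries is Foschi's. The main step is a heat-flow argument that needs no even exponent.
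\end{abstract}

\maketitle

\section{Introduction}

Heat-flow identifies the extremisers of many inequalities for nonnegative functions. For instance, Bennett and Bez \cite{BB} derived the sharp Young convolution inequality from a closure property of heat inequalities. For oscillatory integrals such arguments usually require an even exponent, so that the norm can be multiplied out. This is how monotone flows for Strichartz norms were found in \cite{BBCH} and \cite{BBI}. For the Hausdorff--Young inequality, the natural monotonicity fails at the remaining exponents \cite{BBC}.

The same obstacle appears in the search for the best constant in the inequality of Strichartz \cite{Str},
\begin{equation}\label{e:str}
\|e^{it\sqrt{-\Delta}}f\|_{L^p(\R^{1+d})}\leq C\|f\|_{\dot H^{1/2}(\R^d)},\qquad p=\frac{2(d+1)}{d-1}.
\end{equation}
When $d=2,3$ the exponent is even, and Foschi \cite{Fo} showed that the maximisers are given, up to symmetries, by $\widehat f(\xi)=|\xi|^{-1}e^{-|\xi|}$. We call the corresponding assertion for general $d$ Foschi's conjecture; see \cite{NOT} for a survey. Maximisers exist in every dimension \cite{Ra}, \cite{NOST}. Gon\c calves and Negro \cite{GN} proved that Foschi's functions are local maximisers, in a neighbourhood that depends on $d$.

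The purpose of this article is to show that heat-flow gives information about maximisers at non-even exponents, far outside any such neighbourhood. Instead of letting the initial data evolve, we let the spacetime density $|u|^2$ evolve, and we split the result into densities of new solutions.

\subsection{Main Results}

Let $d\geq3$, $\nu=(d-1)/2$ and $\e=1/\nu$, so that $p=2+2\e$. Give $\MM=(\R/4\pi\mathbb Z)\times\mathbb S^d$ its invariant probability measure, and consider functions
$$u(t,\omega)=\sum_{\ell\geq0}e^{i(\ell+\nu)t}Y_\ell(\omega),$$
where $Y_\ell$ is a spherical harmonic of degree $\ell$. The Penrose transform (see \cite[Section 3]{GN}) turns \eqref{e:str} into
\begin{equation}\label{e:main}
\|u\|_p\leq\|u\|,\qquad\text{where}\quad\|u\|^2:=\Lambda\sum_{\ell}\Big(1+\frac\ell\nu\Big)\|Y_\ell\|_2^2 .
\end{equation}
Here $\Lambda=\Lambda_d\geq1$ is the best constant, which we have built into the norm. We write $\HH$ for the resulting Hilbert space. A \emph{maximiser} is a function with $\|u\|_p=\|u\|=1$. Foschi's conjecture says that $\Lambda=1$ and that every maximiser is conformally equivalent to a multiple of $e^{i\nu t}$.

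Let $\nabla=(\nabla_0,\ldots,\nabla_d)$ be the gradient on $\mathbb S^d\subset\R^{d+1}$ and put $D=-i(\nabla-\nu\omega)$. The conformal group acts unitarily on $\HH$ and isometrically on $L^p(\MM)$. Its self-adjoint generators are the real linear combinations of
\begin{equation}\label{e:gen}
\begin{aligned}
H&=-i\partial_t, & M_{jk}&=-i(\omega_j\nabla_k-\omega_k\nabla_j),\\
K_j&=\omega_j\cos t\,H+\sin t\,D_j,\qquad & L_j&=\omega_j\sin t\,H-\cos t\,D_j.
\end{aligned}
\end{equation}
We call a maximiser \emph{centred} if $\langle K_ju,u\rangle=\langle L_ju,u\rangle=0$ for all $j$. Lemma \ref{l:reg} shows that this makes sense and that every maximiser is conformally equivalent to a centred one. Finally, let
$$\delta(u):=\sup_{|e|=1}\int_\MM(\omega\cdot e)^2|u|^p.$$

\begin{theorem}\label{t:main}
There is an absolute constant $c_0>0$ with the following property. If $u$ is a centred maximiser and $\delta(u)\leq c_0$, then $u$ is a constant multiple of $e^{i\nu t}$, and so $\Lambda=1$.
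\end{theorem}

Every maximiser has $\delta(u)\geq1/(d+1)$, and $\delta(e^{i\nu t})=1/(d+1)$. The theorem therefore concerns high dimensions, where its hypothesis exceeds the conjectured value by a factor comparable to $d$. It places no restriction on the frequencies of $u$, its energy, its zeros or its oscillation.

\begin{corollary}\label{c:dich}
In each dimension, either Foschi's conjecture holds, or there are a centred maximiser $u$ and a unit vector $e$ such that at least $c_0/2$ of the mass of $|u|^p$ lies in $\{(\omega\cdot e)^2\geq c_0/2\}$. This set has measure at most $2e^{-c_0d/4}$.
\end{corollary}

\begin{corollary}\label{c:sym}
There is an absolute constant $k_0$ with the following property. Let $G\subset O(d+1)$ be a group with no nonzero invariant subspace of dimension less than $k_0$. If $u$ is a maximiser and $|u|$ is invariant under $G$, then $u$ is a constant multiple of $e^{i\nu t}$.
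\end{corollary}

For large $d$ one may take any irreducible group, such as the signed permutations. One may also take $O(a)\times O(b)$ with $a+b=d+1$ and $a,b\geq k_0$.

We have not excluded the second alternative in Corollary \ref{c:dich}, and so this article does not prove Foschi's conjecture. It shows that concentration in a single direction, on an exponentially small set, is the only way in which the conjecture can fail in high dimensions.

\subsection{Further results}

The heat-flow argument applies to approximate maximisers as well. We allow functions with values in a separable Hilbert space, for which \eqref{e:main} persists by Minkowski's inequality. We write
$$\DD(f):=|\nabla f|^2-\big|\nabla|f|\big|^2=|f|^2\big|\nabla(f/|f|)\big|^2.$$
From now on, limits are taken along a sequence of dimensions $d\to\infty$, and we suppress $d$ from the notation. A sequence $f$ in $\HH$ is \emph{admissible} if
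$$\|f\|=O(1),\qquad\|f\|^2-\|f\|_p^2=O(\e),\qquad\delta(f)\to0.$$

\begin{theorem}\label{t:phase}
Let $f$ be admissible with $\|f\|\asymp1$. Let $\Omega\geq\nu$ satisfy
\begin{equation}\label{e:tight}
\lim_{A\to\infty}\limsup_{d\to\infty}\ \Omega^{-1}\|\one_{H>A\Omega}Hf\|=0.
\end{equation}
Then $\int|f|^{p-2}\DD(f)=o(\Omega^2)$.
\end{theorem}

In other words, the phase $f/|f|$ is almost constant on the scale of a wavelength. For a maximiser $u$, the second variation shows that $|u|$ must oscillate in time unless $u$ is Foschi's function. The wave equation converts this oscillation into spatial variation of the phase of a vector built from $u$. Theorem \ref{t:phase} forbids such variation.

Several ingredients come from elsewhere. The use of the second variation after a centring follows Frank and Lieb \cite{FL}. The null vectors generated by symmetries were used in sharp restriction theory by Oliveira e Silva and Quilodr\'an \cite{OQ}. We also recall second variations along complexified symmetries from work on Wehrl-type inequalities, and we claim no novelty for the idea of Lemma \ref{l:second}. The proof of Theorem \ref{t:phase} uses a form of de Bruijn's identity and the decrease of Fisher information under convolution \cite{St}, together with the Gibbs variational principle. Its gaussian decomposition is in the spirit of Eldan's stochastic localisation \cite{El}.

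\section{Proof of Theorem \ref{t:phase}}

We shall use two elementary facts repeatedly. If $V\geq0$ and $\int V^{1+\nu}\leq1$, then
\begin{equation}\label{e:HY}
\int V|g||k|\leq\|g\|_p\|k\|_p\qquad\text{and}\qquad\int\big(V|g|^2-|g|^p\big)_+\leq\e.
\end{equation}
The first is H\"older's inequality, and the second follows from $V|g|^2\leq|g|^p+\e V^{1+\nu}$.

We also need some standard properties of \eqref{e:gen}. Pointwise, $\sum_{j<k}|M_{jk}g|^2=|\nabla g|^2$. On $\HH$,
\begin{equation}\label{e:cas}
\sum_{j<k}M_{jk}^2=-\Delta=H^2-\nu^2,\qquad\sum_j(K_j^2+L_j^2)=2H^2+2\nu,
\end{equation}
and $K_j,L_j$ change the degree $\ell$ by $\pm1$. In particular $\|\nabla g\|_p^2\leq\|Hg\|^2-\nu^2\|g\|^2$.

Normalise so that $\|f\|=1$. By \eqref{e:tight} we have $\|Hf\|\lesssim\Omega$, and the theorem is trivial if $\|Hf\|=o(\Omega)$. Passing to subsequences, we may assume that $\|Hf\|\asymp\Omega$. Put $g=Hf/\|Hf\|$. We shall prove that $\|g\|_p\to1$ and
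\begin{equation}\label{e:goal}
\|Hf\|^2\int\cos^2t\,|g|^p\leq I+o(\Omega^2),\qquad I:=\int\sin^2t\,|f|^{p-2}\big|D|f|\big|^2.
\end{equation}
Adding \eqref{e:goal} to the same estimate for $f(t+\pi/2,\omega)$ gives
$$\int|f|^{p-2}\Big(\big|\nabla|f|\big|^2+\nu^2|f|^2\Big)\geq\|Hf\|^2-o(\Omega^2).$$
Since $\int|f|^{p-2}(|\nabla f|^2+\nu^2|f|^2)\leq\|Hf\|^2$, the theorem will follow.

In this section $A,B,R\geq1$ are fixed parameters. Implicit constants do not depend on them, although $o(\cdot)$ terms may.

\subsection{Minkowski coordinates}

By \eqref{e:cas} and the pigeonhole principle, we may relabel the axes so that
\begin{equation}\label{e:axis}
\|K_0f\|^2+\|L_0f\|^2+\sum_{j=1}^d\|M_{0j}f\|^2\lesssim\Omega^2/d.
\end{equation}
Let $T=H+L_0$ and $P_j=K_j+M_{0j}$ for $1\leq j\leq d$. The coordinates
$$x=(x_0,x')=\frac{(-\cos t,\omega_1,\ldots,\omega_d)}{\sin t+\omega_0}$$
identify $\MM$, up to a null set, with four copies of $\R^{1+d}$. Multiplication by a constant times $|\sin t+\omega_0|^\nu$ is an isometry of $L^p(\MM)$ onto $L^p(dx)$. It turns $T$ and $P_j$ into $-i\partial_{x_0}$ and $-i\partial_{x_j}$. We write $F$ and $G$ for the images of $f$ and $g$, and we transfer all operators and norms by this map.

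Regard $\R^d$ as $\{0\}\times\R^d$, write $P=(0,P_1,\ldots,P_d)$ and put $\xi=\omega\cos t$. By \eqref{e:gen},
\begin{equation}\label{e:dec}
P=\xi T+\sin t\,D+\mathcal E,\qquad\mathcal E:=(-K_0,M_{01},\ldots,M_{0d})-\xi L_0.
\end{equation}
The operators $iD$ and $i\mathcal E$ have real coefficients, and $\omega\cdot D=i\nu$. Every unit translation is given by a vector field of length $O(1)$ on $\MM$. Hence $\omega$, $\xi$ and $\cos^2t$ are Lipschitz functions of $x$, uniformly in $d$.

\subsection{The heat-flow}

Put $\tau=B/\Omega$ and $s=R/\Omega^2$. Let $z=(z_0,z')$ be a centred gaussian vector with independent entries, where $z_0$ has variance $\tau^2$ and each entry of $z'$ has variance $s$. Since $\Omega\geq\nu$, we have $\E|z|^2=\tau^2+ds\to0$. Let $k$ be the density of $z_0$, and define
$$\rho=|F|^2,\qquad\bar\rho=\rho*_{x_0}k,\qquad\rho_s(x)=\E\rho(x-z).$$
Thus $\rho_s$ is obtained from $\rho$ by heat-flow, first in $x_0$ and then in $x'$.

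For a vector field $W$ let $[W,\rho]^2=\int|W|^2\rho^{\e-1}$. The integrand is jointly convex in $(W,\rho)$, so this quantity decreases when both entries are convolved with a probability measure. Along the flow $\partial_r\rho=\frac12\Delta\rho$ in any group of variables,
$$\frac{d}{dr}\int\rho^{1+\e}=-\frac{\e(1+\e)}2[\nabla\rho,\rho]^2.$$
Therefore
\begin{equation}\label{e:deb}
\int\rho^{1+\e}-\int\rho_s^{1+\e}\leq\frac{\e(1+\e)}2\Big(\tau^2[\partial_{x_0}\rho,\rho]^2+s[\nabla_{x'}\bar\rho,\bar\rho]^2\Big).
\end{equation}
Here $[\partial_{x_0}\rho,\rho]\leq2\|TF\|\lesssim\Omega$.

Applying \eqref{e:dec} to $|F|$ gives $\nabla_{x'}\rho=\xi\partial_{x_0}\rho+W$. By \eqref{e:axis} and the bound $\big|\mathcal E|F|\big|\leq|\mathcal EF|$, we have $[W,\rho]\leq2I^{1/2}+o(\Omega)$. Convolving in $x_0$,
$$\nabla_{x'}\bar\rho=W*k+(\xi\rho)*k'-(\rho\,\partial_{x_0}\xi)*k.$$
The Cauchy--Schwarz inequality gives $|(\xi\rho)*k'|^2\leq\bar\rho\,\big(\rho*(k'^2/k)\big)$, and $\int k'^2/k=\tau^{-2}$. The last term above is $O(\bar\rho)$. It follows that
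$$[\nabla_{x'}\bar\rho,\bar\rho]\leq2I^{1/2}+\Omega/B+o(\Omega).$$
Since $I\lesssim\Omega^2$ and $\int\rho^{1+\e}=1-O(\e)$, we conclude from \eqref{e:deb} that
\begin{equation}\label{e:cost}
\frac1\e\Big(1-\int\rho_s^{1+\e}\Big)\leq2sI+O(B^2+R/B)+o(1).
\end{equation}

\subsection{Splitting the evolved density}

Let $\chi_a(y)=(2a^2/\pi)^{1/4}e^{-a^2y^2}$. For $\eta\in\R$ and $Y\in\R^d$ define the solutions
$$F_\eta=\chi_\tau(T-\eta)F,\qquad F_{\eta,Y}=\prod_{j=1}^d\chi_{\sqrt s}(P_j-Y_j)F_\eta.$$
As a function of $r$, the product $\chi_a(y-r)\chi_a(y'-r)$ equals $e^{-a^2(y-y')^2/2}$ times the gaussian density with mean $(y+y')/2$ and variance $1/(4a^2)$. Taking Fourier transforms, we obtain $\int|F_\eta|^2d\eta=\bar\rho$ and, for each $e\in\R^{d+1}$,
\begin{align}
\int|F_{\eta,Y}(x)|^2\,dY&=\E|F_\eta(x-z')|^2,\label{e:m0}\\
\int Y|F_{\eta,Y}(x)|^2\,dY&=\E\re(\overline{F_\eta}PF_\eta)(x-z'),\label{e:m1}\\
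\int|e\cdot(Y-P)F_{\eta,Y}(x)|^2\,dY&=\frac1{4s^2}\E\,(e\cdot z')^2|F_\eta(x-z')|^2.\label{e:m2}
\end{align}
In particular $\rho_s=\iint|F_{\eta,Y}|^2d\eta\,dY$. The measure
$$dm=|F_{\eta,Y}(x)|^2\rho_s(x)^\e\,dx\,d\eta\,dY$$
has total mass $\int\rho_s^{1+\e}$, which is $1-o(1)$ by \eqref{e:cost}.

Let $\hat\eta$ be the point of $[-A\Omega,A\Omega]$ nearest to $\eta$. Fix $\Theta>0$ and put
$$\varphi=4s\hat\eta\,Y\cdot\xi-2s\hat\eta^2\cos^2t,\qquad\varphi_\Theta=\min(\varphi,\Theta),\qquad\e'=\frac{\e}{1+\e}.$$
For each $(\eta,Y)$, H\"older's inequality and \eqref{e:main} give
$$\int|F_{\eta,Y}|^2\rho_s^\e e^{\e'\varphi_\Theta}dx\leq\|F_{\eta,Y}\|^2\Big(\int\rho_s^{1+\e}e^{\varphi_\Theta}dx\Big)^{\e'}.$$
Now $\|F_{\eta,Y}\|^2$ is a probability density in $(\eta,Y)$. Integrating, and using Jensen's inequality and $e^y\geq1+y$, we find that
\begin{equation}\label{e:gibbs}
\int\rho_s^{1+\e}+\e'\int\varphi_\Theta\,dm\leq Z^{\e'},\qquad Z:=\iiint\|F_{\eta,Y}\|^2\rho_s^{1+\e}e^{\varphi_\Theta}dx\,d\eta\,dY.
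\end{equation}

We claim that $Z\leq1+o(1)$. This is where we use $\delta(f)\to0$. Under the density $\|F_{\eta,Y}\|^2$ we may write $Y=\Xi+N$. Here $\Xi$ has the spectral distribution of $P$ in the state $F$, and $N$ is gaussian with covariance $(4s)^{-1}\mathrm{Id}$ and independent of $(\eta,\Xi)$. The average of $e^\varphi$ over $N$ is at most $\exp(4s\hat\eta\,\Xi\cdot\xi)$. Since $\rho_s^{1+\e}\leq\E\rho^{1+\e}(\cdot-z)$,
$$\E\int(\Xi\cdot\xi)^2\rho_s^{1+\e}dx\lesssim\|PF\|^2\big(\delta(f)+\E|z|^2\big)=o(\Omega^2).$$
As $s|\hat\eta|\leq AR/\Omega$, the quantity $4s\hat\eta\,\Xi\cdot\xi$ tends to zero in measure. On the exceptional set we use $\varphi_\Theta\leq\Theta$, and the claim follows.

Next we remove $\Theta$. We have $|\xi(x+z)\cdot z'|\leq|\xi(x)\cdot z'|+O(|z||z'|)$. So \eqref{e:m2} and H\"older's inequality give
$$\int(Y\cdot\xi)^2dm\lesssim\|PF\|^2+s^{-2}\big(s+(\tau^2+ds)ds\big).$$
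For fixed $A,B,R$ it follows that $\int\varphi^2dm$ stays bounded as $d\to\infty$. We may therefore let $\Theta\to\infty$ after $d\to\infty$. Combining \eqref{e:cost} and \eqref{e:gibbs}, we arrive at
\begin{equation}\label{e:upper}
\int\varphi\,dm\leq2sI+O(B^2+R/B)+o(1).
\end{equation}

\subsection{A lower bound for $\int\varphi\,dm$}

For any generator $X$, the spectral theorem gives $\int\|XF_\eta\|^2d\eta=\E\|Xe^{iz_0T}F\|^2$. Up to unimodular factors, successive commutators with $T$ act as follows:
$$M_{0j}\mapsto L_j\mapsto P_j\mapsto0,\qquad L_0\mapsto K_0\mapsto T\mapsto0.$$
Hence \eqref{e:cas} and \eqref{e:axis} imply that
$$\int\|\mathcal EF_\eta\|_p^2\,d\eta\lesssim\Omega^2(d^{-1}+\tau^2+\tau^4)=o(\Omega^2).$$
Also $\int\|(T-\eta)F_\eta\|^2d\eta=\Omega^2/(4B^2)$. By \eqref{e:dec} and $\omega\cdot D=i\nu$,
$$\xi\cdot\re(\overline{F_\eta}PF_\eta)=\eta\cos^2t\,|F_\eta|^2+O\Big(|F_\eta|\big(|(T-\eta)F_\eta|+|\mathcal EF_\eta|\big)\Big).$$
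We insert this in \eqref{e:m1}. The Lipschitz functions $\xi$ and $\cos^2t$ may be moved between $x$ and $x-z'$ at a cost $O(|z'|)$. Estimating all errors by \eqref{e:HY}, we get
$$\int\hat\eta\,Y\cdot\xi\,dm=\int\hat\eta\,\eta\cos^2t\,dm+O(A\Omega^2/B)+o(\Omega^2).$$
Since $\hat\eta\,\eta\geq\hat\eta^2$,
\begin{equation}\label{e:lower}
\int\varphi\,dm\geq2s\int\hat\eta^2\cos^2t\,dm-O(RA/B)-o(1).
\end{equation}

It remains to identify the last integral. We have $\|T^jh\|\lesssim\|H^jh\|$ for $j=1,2$. Splitting $f$ at $H=\sqrt A\,\Omega$ therefore shows that
$$\|(|T|-A\Omega)_+F\|\lesssim\|\one_{H>\sqrt A\Omega}Hf\|+\Omega/\sqrt A.$$
By \eqref{e:tight} and \eqref{e:axis}, for large $d$,
\begin{equation}\label{e:close}
\Big(\iint\|\hat\eta F_{\eta,Y}-(HF)_{\eta,Y}\|^2d\eta\,dY\Big)^{1/2}\leq\kappa\Omega,
\end{equation}
where $\kappa=\kappa(A,B)>0$ is bounded and tends to zero as $A,B\to\infty$. Consequently, for every function $0\leq w(x)\leq1$,
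\begin{equation}\label{e:w}
\int\hat\eta^2w\,dm=\|Hf\|^2\,\E\int w\,\rho_s^\e|G(\cdot-z)|^2+O(\kappa\Omega^2).
\end{equation}
The difference $\|F_{\eta,Y}\|^2-\int|F_{\eta,Y}|^2\rho_s^\e$ is nonnegative, and its integral over $(\eta,Y)$ is $o(1)$. Together with \eqref{e:close}, this gives $\int\hat\eta^2dm=\|Hf\|^2+O(\kappa\Omega^2)$. Taking $w=1$ in \eqref{e:w}, we see that
$$\E\int\rho_s^\e|G(\cdot-z)|^2\geq1-O(\kappa).$$
As $\kappa$ can be made arbitrarily small, $\|g\|_p\to1$. Moreover, the second inequality in \eqref{e:HY} and the bound $\int|G|^p\leq1$ yield
$$\E\int\Big|\rho_s^\e|G(\cdot-z)|^2-|G(\cdot-z)|^p\Big|\lesssim\kappa+\e.$$
Taking $w=\cos^2t$ in \eqref{e:w}, we obtain
$$\int\hat\eta^2\cos^2t\,dm=\|Hf\|^2\int\cos^2t\,|g|^p+O(\kappa\Omega^2)+o(\Omega^2).$$

We combine this with \eqref{e:upper} and \eqref{e:lower}, and divide by $2s$:
$$\|Hf\|^2\int\cos^2t\,|g|^p\leq I+O\big(\kappa+A/B+B^2/R\big)\Omega^2+o(\Omega^2).$$
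Choosing $A$, then $B$ and then $R$ large proves \eqref{e:goal}, and with it Theorem \ref{t:phase}.

\section{Proof of Theorem \ref{t:main}, Corollary \ref{c:dich} and Corollary \ref{c:sym}}

For $g\in\HH$, the functional $k\mapsto\int|g|^{p-2}\bar gk$ has norm at most $\|g\|^{p-1}$ and takes the value $\|g\|_p^p$ at $g$. If $\|g\|=1$ it follows that
\begin{equation}\label{e:EL}
\Big|\int|g|^{p-2}\bar gk-\langle k,g\rangle\Big|\leq\big(2-2\|g\|_p^p\big)^{1/2}\|k\|.
\end{equation}
For a maximiser this is the Euler--Lagrange equation. For two maximisers $u,u'$ it gives
\begin{equation}\label{e:diff}
\begin{gathered}
\langle u'-u,k\rangle=\int\big(|u'|^{p-2}u'-|u|^{p-2}u\big)\bar k,\\
|\langle u'-u,k\rangle|\leq(p-1)\int\max(|u|,|u'|)^{p-2}|u'-u||k|.
\end{gathered}
\end{equation}

\begin{lemma}\label{l:reg}
Every maximiser lies in the domain of $H$, and is conformally equivalent to a centred maximiser.
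\end{lemma}

\begin{proof}
Here $d$ is fixed. Let $u'=e^{irH}u$, $V=\max(|u|,|u'|)^{p-2}$ and $k=\one_{H>N}(u'-u)$. The functions $V^{1+\nu}$ are uniformly integrable in $r$, and $\int|k|^2\leq(\nu/N)\|k\|^2$. Splitting $V$ into its small and large values gives $\int V|k|^2\leq\gamma_N\|k\|^2$, where $\gamma_N\to0$ uniformly in $r$. By \eqref{e:diff} and the Cauchy--Schwarz inequality, $\|k\|\leq\frac12\|u'-u\|$ for some fixed $N$. Thus
$$\|u'-u\|\leq2\|\one_{H\leq N}(u'-u)\|\leq2N|r|,$$
and $u$ lies in the domain of $H$. By \eqref{e:cas} it lies in the domain of every generator.

The conformal conjugates $X$ of $H$ correspond to timelike planes in $\R^{2,d+1}$. If the plane leaves every compact set, then $X\to\infty$ in the Lie algebra. Along a subsequence, $X/|X|$ then converges to the generator of a future causal translation in some Minkowski chart. This generator is a Fourier multiplier which is positive almost everywhere on the cone, so $\langle Xu,u\rangle\to\infty$. The energy $\langle Hu,u\rangle$ therefore attains its minimum on the conformal orbit of $u$. At a minimum $u$ is centred, because $[H,K_j]=iL_j$ and $[H,L_j]=-iK_j$.
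\end{proof}

For a maximiser $u$ let $\E_u$ denote integration against $|u|^p$. Write
$$h=\langle Hu,u\rangle,\qquad\sigma=\|(H-h)u\|,\qquad\frac{Hu}u=\alpha+i\beta,\qquad\frac{\nabla u}u=a+iJ,$$
with $\alpha,\beta,a,J$ real.

\begin{lemma}\label{l:second}
If $u$ is a centred maximiser, then
\begin{equation}\label{e:time}
\sigma^2=\E_u(\alpha-h)^2+(p-1)\E_u\beta^2,\qquad\E_u\beta^2\geq\sigma^2/p,
\end{equation}
and
\begin{equation}\label{e:boost}
(p-2)(h^2-\nu^2)+p\,\E_u|J|^2\leq2\sigma^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $X$ be a generator plus a real constant, and put $w=Xu/u$. In the identity in \eqref{e:diff} take $u'=e^{irX}u$ and $k=u'-u$. Dividing by $r^2$ and letting $r\to0$ gives
\begin{equation}\label{e:null}
\|Xu\|^2=\E_u(\re w)^2+(p-1)\E_u(\im w)^2.
\end{equation}
If $g\perp u$, then expanding $\|u+rg\|_p\leq\|u+rg\|$ to second order gives
\begin{equation}\label{e:hess}
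(p-1)\E_u\big(\re(g/u)\big)^2+\E_u\big(\im(g/u)\big)^2\leq\|g\|^2.
\end{equation}
So $\E_u(\re w)^2\leq\E_u(\im w)^2$ whenever $\langle Xu,u\rangle=0$. The choice $X=H-h$ proves \eqref{e:time}. Summing over all $K_j$ and $L_j$ gives
$$\E_u(\alpha^2+|J|^2)\leq\E_u(\beta^2+|a|^2)+\nu^2.$$
Applying \eqref{e:null} to $H$ and to the $M_{jk}$, and using \eqref{e:cas}, gives
$$\E_u\big(\alpha^2+(p-1)\beta^2\big)=\nu^2+\E_u\big(|J|^2+(p-1)|a|^2\big).$$
Eliminating $\E_u|a|^2$, we find that
$$(p-2)(\E_u\alpha^2-\nu^2)+p\,\E_u|J|^2\leq2(p-1)\E_u\beta^2.$$
Since $\E_u\alpha=h$ by \eqref{e:EL}, this implies \eqref{e:boost}.
\end{proof}

\subsection{Admissible sequences}

The next two lemmas supply the sequences to which we apply Theorem \ref{t:phase}.

\begin{lemma}\label{l:overlap}
Suppose that $\|f\|_p\leq1$, $\|g\|=1$ and $\int|f|^{p-2}|g|^2\geq1-\lambda\e$. Then for every $b>1$,
$$\int_{|g|>b|f|}|g|^p\leq(\lambda+1)\Big(\e+\frac1{2\log b}\Big).$$
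If also $\lambda=O(1)$ and $\delta(f)\to0$, then $g$ is admissible.
\end{lemma}

\begin{proof}
The function $|g|^p-|f|^{p-2}|g|^2$ has integral at most $\lambda\e$. By \eqref{e:HY}, its negative part has integral at most $\e$. Where $|g|>b|f|$ it is at least $(1-b^{-2\e})|g|^p$. The estimate follows, because $(1-e^{-y})^{-1}\leq1+1/y$. For the last assertion, note that $\|g\|_p^2\geq1-\lambda\e$ and
$$\delta(g)\leq b^p\delta(f)+\int_{|g|>b|f|}|g|^p.\qedhere$$
\end{proof}

\begin{lemma}\label{l:closure}
If $f$ and $g$ are admissible, then so is the pair $(f,g)$. If $g$ is scalar and admissible, and $q$ is a Hilbert-valued function on $[\nu,\infty)$ whose supremum and total variation are $O(1)$, then $q(H)g$ is admissible.
\end{lemma}

\begin{proof}
The first assertion follows from $|f|^p+|g|^p\leq|(f,g)|^p\leq2^\e(|f|^p+|g|^p)$.

For the second we may assume that $|q|\leq1/2$, and we put $q'=(1-|q|^2)^{1/2}$. By the M.~Riesz theorem, multipliers of bounded variation are bounded on $L^r(dt)$, uniformly for $2\leq r\leq4$. Applying this for each $\omega$ gives $\delta(q(H)g)\lesssim\delta(g)$. The map $(g_1,g_2)\mapsto q(H)^*g_1+q'(H)g_2$ has norm $1$ on $L^2$ and $O(1)$ on $L^4$. By interpolation its norm on $L^p$ is $1+O(\e)$. Hence
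$$\|g\|_p^2\leq\|q(H)g\|_p^2+\|q'(H)g\|_p^2+O(\e).$$
Since $\|g\|^2=\|q(H)g\|^2+\|q'(H)g\|^2$, the lemma follows from \eqref{e:main}.
\end{proof}

Theorem \ref{t:phase} implies that admissible sequences at very different frequencies do not overlap.

\begin{lemma}\label{l:sep}
Let $g,g'$ be scalar and admissible, with $\|g\|\asymp\|g'\|\asymp1$. Suppose that
$$\|Hg'\|=o(\Omega)\qquad\text{and}\qquad\lim_{A\to\infty}\limsup_{d\to\infty}\|\one_{H>A\Omega}g\|=0.$$
Put $f=(g,g')$ and $k=\one_{\Omega\leq H<2\Omega}\,g$. Then $\int|f|^{p-4}|g'|^2\bar gk\to0$.
\end{lemma}

\begin{proof}
Note that $\Omega/\nu\to\infty$. As a function of $f$, the expression $\Psi=|f|^{p-4}|g'|^2\bar g$ has derivative $O(|f|^{p-2})$. So it suffices to prove the lemma with $g$ replaced by $\one_{H\leq A\Omega}g$, for each fixed $A\geq2$. Then Theorem \ref{t:phase} applies to $f$, by Lemma \ref{l:closure}.

Write $k=-\Delta k_1$, where $k_1=(H^2-\nu^2)^{-1}k$ and $\|\nabla k_1\|_p\lesssim1/\Omega$. Now $\Psi$ is the product of $|f|^{p-2}|g'|$ and a Lipschitz function of $f/|f|$, so
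$$|\nabla\Psi|\lesssim|f|^{p-2}\big(|\nabla g'|+\DD(f)^{1/2}+\e|\nabla f|\big).$$
By the Cauchy--Schwarz inequality, $\int\Psi k=\int\nabla\Psi\cdot\nabla k_1=o(\Omega)/\Omega$.
\end{proof}

\begin{lemma}\label{l:heavy}
If $g$ is scalar and admissible with $\|g\|\asymp1$, then $\sup_j\|\one_{2^j\leq H<2^{j+1}}g\|\gtrsim1$.
\end{lemma}

\begin{proof}
Assume that $\|g\|=1$, and write the nonzero dyadic pieces of $g$ as $\pi_j^{1/2}e_j$ with $\|e_j\|=1$. Suppose that $\sup_j\pi_j\to0$ along a subsequence. Let $S=(\sum_j\pi_j|e_j|^2)^{1/2}$. The Littlewood--Paley inequalities in $t$, with the interpolation used in Lemma \ref{l:closure}, give
$$1-O(\e)\leq\|S\|_p\leq1,\qquad\delta(S)\to0.$$
The numbers $a_j=1-\int S^{p-2}|e_j|^2$ are nonnegative, and $\sum_j\pi_ja_j=1-\int S^p=O(\e)$. So $a_j=O(\e)$ for a set of indices of total weight at least $1/2$. The number of these indices tends to infinity.

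By Lemma \ref{l:overlap}, any choice of such an index in each dimension gives an admissible sequence $e_j$. The same lemma shows that the set $E_j=\{|e_j|\geq S/2\}$ satisfies $\int_{E_j}S^p\geq c$, for a constant $c>0$. Choose $\lceil2/c\rceil$ such indices whose mutual distances tend to infinity. Two of them, say $j>j'$, satisfy $\int_{E_j\cap E_{j'}}S^p\gtrsim1$. This contradicts Lemma \ref{l:sep} with $g=k=e_j$, $g'=e_{j'}$ and $\Omega=2^j$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

Suppose that the theorem is false. Then there is a sequence of centred maximisers $u$ with $\delta(u)\to0$, none of which is a multiple of $e^{i\nu t}$. Since $\delta(u)\geq1/(d+1)$, we have $d\to\infty$. If $\sigma=0$ then \eqref{e:boost} forces $h=\nu$, which we have excluded. We may therefore define
$$v=(H-h)u/\sigma.$$
By \eqref{e:time}, $\int|u|^{p-2}|v|^2\geq1/(p-1)$. So $v$ is admissible, by Lemma \ref{l:overlap}.

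\medskip\noindent\emph{Step 1: the frequencies of $v$ are $O(h)$.} We claim that
\begin{equation}\label{e:vtight}
\lim_{A\to\infty}\limsup_{d\to\infty}\|\one_{H>Ah}v\|=0.
\end{equation}
Otherwise, along a subsequence, $\|\one_{H>A_dh}v\|\gtrsim1$ for some $A_d\to\infty$. Lemmas \ref{l:closure} and \ref{l:heavy} then provide $\Omega$ with $h=o(\Omega)$ and $\|\one_{\Omega\leq H<2\Omega}v\|\gtrsim1$. It follows that $\sigma^2\lesssim\Omega^2\|\one_{H\geq\Omega}u\|^2\leq\Omega h$, and so $\|Hu\|=o(\Omega)$.

The function $u'=e^{i(H-h)/\Omega}u$ is another maximiser, and $\|u'-u\|\asymp\sigma/\Omega\to0$. Put $g=(u'-u)/\|u'-u\|$ and $k=\one_{\Omega\leq H<2\Omega}\,g$. Then
$$\|k\|\gtrsim1,\qquad\|\one_{H>A\Omega}g\|\lesssim1/A.$$
Let $f_*=\big(\frac12|u|^p+\frac12|u'|^p\big)^{1/p}$, so that $\delta(f_*)=\delta(u)$. By \eqref{e:diff}, $\int f_*^{p-2}|g|^2\geq1-O(\e)$. Thus Lemma \ref{l:overlap} applies and $g$ is admissible. Fix $b\geq2$. Where $|g|\leq bf_*$ we have $|u'-u|=o(f_*)$, and hence $|u|\geq f_*/2$ for large $d$. Therefore
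$$\int_{|g|>2b|u|}|g|^p\lesssim\frac1{\log b}+\e.$$
Now take $g'=b^2u$ and $f=(g,g')$. Pointwise,
$$\Big||f|^{p-4}|g'|^2\bar g-|g|^{p-2}\bar g\Big|\leq2\e|f|^{p-1}+|g|^{p-1}\frac{|g|^2}{|f|^2}.$$
The $L^{p'}$ norm of the right-hand side is $O((\log b)^{-1/2})+o(1)$. By Lemma \ref{l:sep} and \eqref{e:EL},
$$\|k\|^2=\int|g|^{p-2}\bar gk+o(1)=O\big((\log b)^{-1/2}\big)+o(1).$$
For large $b$ this contradicts $\|k\|\gtrsim1$, and \eqref{e:vtight} is proved. In particular $\|\one_{H\leq Ah}v\|\geq1/2$ for some fixed $A$, so that $\sigma\lesssim h$.

\medskip\noindent\emph{Step 2: an admissible vector.} Fix large constants $A$ and $B$, and put $y_1=B/h$. For $0\leq y\leq y_1$ write
$$u_y:=e^{-yH}u=e^{-yh}u+\frac\sigma hv_y,\qquad v_y=q_y(H)v,$$
where
$$q_y(\lambda)=-h\int_0^ye^{-(y-r)h-r\lambda}\,dr.$$
We have $|q_y(\lambda)|\leq\min(1,h/\lambda)$ and $|q_y'(\lambda)|\leq\min(B^2/h,h/\lambda^2)$. Regard $\mathbf v=(v_y)_y$ as a function with values in $L^2([0,y_1],dy/y_1)$, so that $\|\mathbf v\|\leq1$. Put
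$$v'=\one_{H\leq Ah}v,\qquad f=(u,v',\mathbf v).$$
By Lemma \ref{l:closure}, $f$ is admissible. By \eqref{e:vtight} and $\sigma\lesssim h$, it satisfies \eqref{e:tight} with $\Omega=h$. Since $|u|\leq|f|$, Theorem \ref{t:phase} gives
\begin{equation}\label{e:small}
\int|u|^{p-2}\DD(f)=o(h^2).
\end{equation}

\medskip\noindent\emph{Step 3: the wave equation.} Let $j_y=\im(\bar u_y\nabla u_y)$. Since $H^2=\nu^2-\Delta$ on $\HH$, we have $\partial_y\im(\bar u_yHu_y)=\operatorname{div}j_y$. We test this identity against
$$\Psi=|u|^{p-2}\,\frac{\im(\bar uv')}{|f|^2},$$
and obtain
\begin{equation}\label{e:cont}
\sigma\int\Psi\im(\bar uv)=\int\Psi\im(\bar u_{y_1}Hu_{y_1})+\int_0^{y_1}\!\!\int j_y\cdot\nabla\Psi\,dy.
\end{equation}
The quotient in $\Psi$ is a quadratic form in $f/|f|$ and is bounded by $|u|/|f|$. Hence
$$|\Psi|\leq|u|^{p-2},\qquad|\nabla\Psi|\lesssim\frac{|u|^{p-2}}{|f|}\big(\DD(f)^{1/2}+\e|\nabla u|\big).$$
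To justify \eqref{e:cont}, add a positive constant to the denominator of $\Psi$ and let it tend to zero. The estimates below give dominated convergence, since the regularised gradient is $O(|u|^{p-2}|\nabla f|/|f|)$.

Using $\sigma\lesssim h$, we have
$$|j_y|\lesssim|u|^2|J|+\frac\sigma h(|u|+|v_y|)(|\nabla u|+|\nabla v_y|),$$
and so
$$\int_0^{y_1}|j_y|\,dy\lesssim\frac Bh|f|\Big(|u||J|+\frac\sigma h|\nabla f|\Big).$$
Now $\E_u|J|^2\leq\sigma^2$ by \eqref{e:boost}, and $\|\nabla f\|_p\lesssim Ah$. By \eqref{e:small} and the Cauchy--Schwarz inequality, the last term in \eqref{e:cont} is $o(\sigma)$.

In the first term on the right of \eqref{e:cont} we are free to replace $H$ by $H-h$. We have $\|u_{y_1}\|\leq e^{-B}+\sigma/h$, $\|(H-h)u_{y_1}\|\leq\sigma$ and $\|Hu_{y_1}\|\leq h/B$. This term is therefore at most
$$(e^{-B}+\sigma/h)\min(\sigma,h/B)\leq2\sigma/B.$$

It remains to bound the left-hand side from below. Put $w=v/u$ and $w'=v'/u$. By \eqref{e:time}, $\E_u(\im w)^2\geq1/4$. By Lemma \ref{l:overlap} there is an absolute constant $b$ such that $\E_u(|w|^2\one_{|w|>b})\leq1/8$ for large $d$. So the set where $|\im w|\geq1/4$ and $|w|\leq b$ has $|u|^p$-measure at least $1/(16b^2)$. Also $\E_u|w-w'|^2\leq\|v-v'\|^2$ and $\E_u|\mathbf v/u|^2\leq1$. If $A$ is large, Chebyshev's inequality and \eqref{e:vtight} now show that
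$$\int\Psi\im(\bar uv')=\E_u\frac{(\im w')^2}{1+|w'|^2+|\mathbf v/u|^2}\geq c_1,$$
where $c_1>0$ is absolute. Replacing $\im(\bar uv')$ by $\im(\bar uv)$ changes this integral by at most $\|v-v'\|$.

Dividing \eqref{e:cont} by $\sigma$, we conclude that
$$c_1\leq\|\one_{H>Ah}v\|+2/B+o(1).$$
By \eqref{e:vtight}, this is false for large $A$ and $B$. The contradiction proves Theorem \ref{t:main}.

\subsection{Proof of Corollary \ref{c:dich}}

Maximisers exist by \cite{Ra}, \cite{NOST}, and each can be centred by Lemma \ref{l:reg}. If every centred maximiser has $\delta(u)\leq c_0$, then Theorem \ref{t:main} gives Foschi's conjecture. Otherwise $\int(\omega\cdot e)^2|u|^p>c_0$ for some centred maximiser $u$ and some unit vector $e$. The region $(\omega\cdot e)^2<c_0/2$ contributes at most $c_0/2$ to this integral, which gives the lower bound on the mass. The bound on the measure is the standard estimate for spherical caps.

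\subsection{Proof of Corollary \ref{c:sym}}

Take $k_0\geq\max(2,1/c_0)$. Let $u'$ be the rotation of $u$ by an element of $G$, and put $\zeta=\langle u',u\rangle$ and $g=u'-\zeta u$. Since $|u'|=|u|$, \eqref{e:EL} gives
$$\E_u|g/u|^2=1-|\zeta|^2=\|g\|^2.$$
Adding \eqref{e:hess} for $g$ and for $ig$ gives $p\,\E_u|g/u|^2\leq2\|g\|^2$. Hence $g=0$, and $u$ is invariant under $G$ up to phases.

The vectors $(\langle K_ju,u\rangle)_j$ and $(\langle L_ju,u\rangle)_j$ are therefore fixed by $G$. They must vanish, so $u$ is centred. The matrix $\int\omega\otimes\omega\,|u|^p$ has trace $1$ and commutes with $G$, so each of its eigenvalues has multiplicity at least $k_0$. Thus $\delta(u)\leq1/k_0\leq c_0$, and Theorem \ref{t:main} applies.

\end{document}
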